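\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\renewcommand{\H}{\mathcal{H}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\wrp}{\operatorname{wr}}
\newcommand{\GwrZ}{G\wrp\z}
\newcommand{\hA}{\widehat{A}}
\newcommand{\Ga}{\Gamma}
\newcommand{\s}{\sigma}

\begin{document}

\title{Hyperbolic structures on wreath products\\ and shift-invariant subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the poset of hyperbolic structures on $\GwrZ$ for every finite group $G$. The quasi-parabolic structures are all actions on trees, and they form two copies of the poset of proper closed shift-invariant subgroups of the group $G((t))$ of Laurent series. Among arbitrary groups $G$, we characterize those for which this description holds, and those for which all quasi-parabolic structures come from subgroups of $G$. This answers a question of Balasubramanya. For countable $G$, the latter happens exactly when $G$ is finite with cyclic Sylow subgroups. In all other cases $\GwrZ$ has uncountably many hyperbolic structures.\\

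\textbf{MSC Subject Classification:} 20F65, 20F67, 20E08, 20E22.
\end{abstract}

\section{Introduction}

A group usually has many cobounded actions on hyperbolic spaces. Abbott, Balasubramanya and Osin \cite{ABO} arranged these actions, up to a coarse equivalence, into the poset $\H(\cdot)$ of \emph{hyperbolic structures}. Each structure is elliptic, lineal, quasi-parabolic or of general type, and we write $\H_{qp}(\cdot)$ for the set of quasi-parabolic ones.

Wreath products were the first groups whose quasi-parabolic structures were classified. Let $\mathbb{S}_G$ be the set of proper subgroups of a group $G$. Balasubramanya \cite{Bal} found a subposet $\mathcal{B}(G)\subset\H(\GwrZ)$ made of the elliptic structure, one lineal structure above it, and two mutually incomparable copies of $\mathbb{S}_G$ above that, each ordered by reverse inclusion. She proved that $\mathcal{B}(G)=\H(\GwrZ)$ for $G=\z_n$, and exhibited a further structure for $G=\z_2\times\z_2$. This leaves two problems, the second of which is raised in \cite{Bal}.

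\begin{prob}\label{q1}
Describe $\H(\GwrZ)$ for an arbitrary finite group $G$.
\end{prob}

\begin{prob}\label{q2}
Characterize the groups $G$ for which $\mathcal{B}(G)=\H(\GwrZ)$.
\end{prob}

Three later papers bear on these problems. Abbott, Balasubramanya and Rasmussen \cite{ABR} described hyperbolic structures on certain metabelian groups by ideals in a completed ring. They recovered the case $G=\z_n$, and suggested that closed submodules should replace ideals for non-cyclic modules. Balasubramanya, Fournier-Facio and Zaremsky \cite{BFZ} developed the general theory of confining subsets and showed that $\H(\GwrZ)$ can be very complicated when $G$ is infinite. Caplinger \cite{Cap} treated groups acting geometrically and positively on horocyclic products, a class that contains $\GwrZ$ for $G$ finite and non-trivial. He showed that their quasi-parabolic structures form two incomparable branches, each with a largest element, but his theorem does not identify the branches.

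We solve both problems by completing the base of the wreath product. Let $G((t))$ be the group of functions $f\colon\z\to G$ with $f(i)=e$ for all sufficiently negative $i$, under pointwise multiplication. Two functions are close if they agree on $(-\infty,k)$ for a large $k$. Let $\s$ be the shift, $(\s f)(i)=f(i-1)$.

\begin{defn}
A subgroup $N\le G((t))$ is \emph{stable} if it is closed and $\s N=N$. We write $\mathbb{L}_G$ for the set of proper stable subgroups, and $\mathcal{C}(G)$ for the poset obtained from $\mathcal{B}(G)$ by replacing both copies of $\mathbb{S}_G$ with $\mathbb{L}_G$, ordered by reverse inclusion. The map $H\mapsto H((t))$ identifies $\mathcal{B}(G)$ with a subposet of $\mathcal{C}(G)$.
\end{defn}

We say that $G$ has \emph{property (BD)} if every orbit of every isometric action of $G$ on a metric space is bounded and discrete. Finite groups have (BD), and countably infinite groups do not. A \emph{section} of $G$ is a quotient of a subgroup. An endomorphism is \emph{locally nilpotent} if every element is killed by some power of it.

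\begin{thm}\label{main}
Let $G$ be any group.
\begin{itemize}[noitemsep]
\item[(1)] The inclusion $\mathcal{B}(G)\subset\H(\GwrZ)$ extends to an embedding of posets $\mathcal{C}(G)\subset\H(\GwrZ)$. The two copies of $\mathbb{L}_G$ consist of quasi-parabolic structures, each represented by an action on a regular tree.
\item[(2)] $\mathcal{C}(G)=\H(\GwrZ)$ if and only if $G$ has (BD). In particular, equality holds for every finite group $G$. If $G$ does not have (BD), then $\H_{qp}(\GwrZ)\setminus\mathcal{C}(G)$ contains a chain of cardinality $2^{\aleph_0}$.
\item[(3)] $\mathcal{B}(G)=\H(\GwrZ)$ if and only if the following three conditions hold:
\begin{itemize}[noitemsep]
\item[(i)] $G$ has (BD);
\item[(ii)] $G$ has no section $\z_p\times\z_p$ with $p$ prime;
\item[(iii)] no non-trivial section of $G$ has a surjective locally nilpotent endomorphism.
\end{itemize}
\end{itemize}
\end{thm}

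For countable groups the answer becomes completely explicit.

\begin{cor}\label{tri}
Let $G$ be a countable group.
\begin{itemize}[noitemsep]
\item[(a)] If $G$ is finite and all its Sylow subgroups are cyclic, then $\H(\GwrZ)=\mathcal{B}(G)$.
\item[(b)] If $G$ is finite and has a non-cyclic Sylow subgroup, then $\H_{qp}(\GwrZ)$ contains an antichain of cardinality $2^{\aleph_0}$. Its longest chains have the same finite length as those of $\mathbb{S}_G$.
\item[(c)] If $G$ is infinite, then $\H_{qp}(\GwrZ)\setminus\mathcal{B}(G)$ contains a chain of cardinality $2^{\aleph_0}$.
\end{itemize}
\end{cor}

Recall that a group is \emph{locally graded} if each of its non-trivial finitely generated subgroups has a proper subgroup of finite index. Linear, solvable, residually finite and locally finite groups are all locally graded.

\begin{cor}\label{count}
For any group $G$, the poset $\H(\GwrZ)$ is countable if and only if it is finite, if and only if $G$ is finite with cyclic Sylow subgroups. If $G$ is countable or locally graded, these conditions are also equivalent to $\mathcal{B}(G)=\H(\GwrZ)$.
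\end{cor}

The proof rests on the confining subsets of Caprace, Cornulier, Monod and Tessera \cite{CCMT}, as does that of \cite{Bal}. The idea of passing to a completion comes from \cite{ABR}; here it is carried out without any commutativity. For finite $G$ the group $G((t))$ is a locally compact contraction group, and stable subgroups of such groups were studied by Gl\"ockner and Willis \cite{GW}.

One question is not settled here: we do not know whether some infinite group has (BD), or satisfies (i)--(iii). Such a group would have to be uncountable. Corson, Olshanskii and Varghese \cite{COV} constructed an uncountable group whose isometric actions all have bounded orbits and whose non-trivial subgroups are all simple. This group satisfies (ii), (iii) and the boundedness half of (i). For it, the equality $\mathcal{B}(G)=\H(\GwrZ)$ therefore depends only on the discreteness of orbits.

\textbf{Organization of the paper:} Section \ref{prelims} collects background and notation. Sections \ref{embed}, \ref{classify} and \ref{standard} prove parts (1), (2) and (3) of Theorem \ref{main}, respectively. Section \ref{standard} ends with the corollaries and some examples.

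\section{Preliminaries}\label{prelims}

\paragraph{Hyperbolic structures.}
For generating sets $X,Y$ of a group $W$, write $X\preceq Y$ if $Y$ is bounded in the word length $|\cdot|_X$. Let $[X]$ be the class of $X$ under the associated equivalence relation, and $\preccurlyeq$ the induced partial order. Then $\H(W)$ is the set of classes $[X]$ for which the Cayley graph $\Ga(W,X)$ is hyperbolic. The only elliptic structure is $[W]$, and it is the smallest element.

We use the following standard facts about isometric actions on hyperbolic spaces; see \cite[Section 8.2]{Gro}, \cite[Section 3]{CCMT} and \cite[Section 4]{ABO}.
\begin{itemize}[noitemsep]
\item[(F1)] A group with no loxodromic element either has bounded orbits or has exactly one limit point. A cobounded action on an unbounded space has a loxodromic element.
\item[(F2)] If $W$ fixes a point of $\partial\Ga(W,X)$, then its Busemann pseudocharacter $\beta\colon W\to\mathbb{R}$ is a homogeneous quasimorphism with $|\beta(w)|\le|w|_X$. Moreover, $\beta(w)\ne0$ if and only if $w$ is loxodromic.
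\item[(F3)] Let $\gamma,\gamma'$ be quasi-geodesic rays with given constants and a common endpoint, starting at distance at most $r$. Then $\gamma'(n)$ lies within distance $R_1$ of $\gamma$ for all $n\ge n(r)$. Here $R_1$ depends only on the quasi-geodesic and hyperbolicity constants, and $n(r)$ depends only on these and $r$.
\end{itemize}

\paragraph{The wreath product and its completion.}
From now on $W=\GwrZ=A\rtimes\langle t\rangle$, where $A$ is the group of finitely supported functions $\z\to G$ and $tft^{-1}=\s f$. The function with value $g$ at $i$ and $e$ elsewhere is denoted $\delta_i(g)$. Put
$$\hA=G((t)),\qquad \hA_k=\{f\in\hA\mid f(i)=e\text{ for all }i<k\},\qquad A_k=A\cap\hA_k .$$
The $\hA_k$ are open normal subgroups of $\hA$ and form a basis at the identity. The subgroup $A$ is dense, and the closure of a set $Y$ is $\bigcap_kY\hA_k$. Let $\iota$ be the automorphism of $W$ given by $\iota(t)=t^{-1}$ and $\iota(f)(i)=f(-i)$.

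\paragraph{Confining subsets.}
A symmetric set $Q\subset A$ is \emph{confining} if
$$\s Q\subset Q,\qquad A=\bigcup_{n\ge0}\s^{-n}Q,\qquad \s^c(QQ)\subset Q\ \text{ for some integer }c\ge1 .$$
By induction, the set $Q^r$ of $r$-fold products then satisfies
\begin{equation}\label{power}
Q^r\subset\s^{-cr}Q .
\end{equation}
We write $S_Q=Q\cup\{t^{\pm1}\}$ and $S'_Q=\iota(S_Q)$.

\begin{prop}[{\cite[Proposition 4.6]{CCMT}}]\label{ccmt}
If $Q$ is confining, then $[S_Q]\in\H(W)$. This structure is quasi-parabolic if $\s Q\ne Q$.
\end{prop}

Note that $\s Q=Q$ only for $Q=A$, and that $[S_A]=[S'_A]$ is lineal. The next lemma is known (part (1) is in \cite{BFZ}), and we include the short proof.

\begin{lem}\label{compare}
Let $Q_1,Q_2$ be confining.
\begin{itemize}[noitemsep]
\item[(1)] $[S_{Q_1}]\preccurlyeq[S_{Q_2}]$ if and only if $\s^kQ_2\subset Q_1$ for some $k\ge0$.
\item[(2)] If $Q_1,Q_2\ne A$, then $[S_{Q_1}]$ and $[S'_{Q_2}]$ are incomparable.
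\end{itemize}
\end{lem}

\begin{proof}
An element of $A$ of $S_{Q_1}$-length at most $r$ is a product of $r$ elements of $\s^{-r}Q_1$, so it lies in $\s^{-r-cr}Q_1$ by (\ref{power}). Conversely, elements of $\s^{-k}Q_1$ have length at most $2k+1$. Thus $Y\subset A$ is bounded with respect to $S_{Q_1}$ if and only if $\s^kY\subset Q_1$ for some $k\ge0$. This proves (1).

If $[S_{Q_1}]\preccurlyeq[S'_{Q_2}]$, then $\s^k\iota(Q_2)\subset Q_1$ for some $k$. Since $A=\bigcup_{n\ge0}\s^n\iota(Q_2)$, we get $A=\s^kA\subset Q_1$, a contradiction. The opposite inequality is excluded by applying $\iota$.
\end{proof}

We call $Q_1$ and $Q_2$ \emph{equivalent} if $[S_{Q_1}]=[S_{Q_2}]$. Every shift $\s^kQ$ is confining and equivalent to $Q$.

\paragraph{Property (BD).}
A \emph{scale} in $G$ is a sequence $(U_i)_{i\in\z}$ of symmetric subsets containing $e$ such that $U_i\subset U_{i+1}$, $\bigcup_iU_i=G$, and $U_iU_i\subset U_{i+c}$ for some fixed $c\ge1$. It is \emph{finite} if it has finitely many distinct terms. Equivalently, $U_i=G$ for all large $i$ and $U_i$ is constant for all sufficiently negative $i$.

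\begin{lem}\label{scale}
A group $G$ has (BD) if and only if every scale in $G$ is finite. In that case $G$ satisfies the minimal condition on subgroups, is a torsion group, and is not countably infinite.
\end{lem}

\begin{proof}
If an orbit $Gs$ is unbounded or not discrete, then the sets $U_i=\{g\mid d(s,gs)\le2^i\}$ form a scale which is not finite.

Conversely, let $G$ have (BD) and let $(U_i)$ be a scale. The sets $V_n=U_{2cn}$ satisfy $V_n^3\subset V_{n+1}$. The Birkhoff--Kakutani metrization lemma (see \cite[Chapter 2]{Ros}) gives a left-invariant pseudometric $d$ on $G$ with
$$\{g\mid d(e,g)\le2^{n-1}\}\subset V_n\subset\{g\mid d(e,g)\le2^n\}\qquad(n\in\z).$$
Apply (BD) to the action of $G$ on the associated metric space. It follows that $V_n=G$ for large $n$, and that $V_n=\{g\mid d(e,g)=0\}$ for very negative $n$. So $(U_i)$ is finite.

A descending chain of subgroups $H_1\ge H_2\ge\cdots$ gives a scale, with $U_{-i}=H_i$ for $i>0$ and $U_i=G$ for $i\ge0$. So the chain stabilizes. In particular $G$ has no subgroup isomorphic to $\z$. Finally, if $G$ is the increasing union of finite symmetric sets $F_0,F_1,\dots$ containing $e$, put $U_i=F_i^{2^i}$ for $i\ge0$ and $U_i=\{e\}$ for $i<0$. This is a scale of finite sets, so $G$ is finite.
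\end{proof}

\section{Quasi-parabolic structures from stable subgroups}\label{embed}

In this section $G$ is arbitrary. To a stable subgroup $N$ we attach two subgroups of $G$ and one of $A$:
$$P(N)=\{f(0)\mid f\in N\},\qquad L(N)=\{f(0)\mid f\in N\cap\hA_0\},\qquad Q_N=A\cap N\hA_0 .$$
By stability, every value of every $f\in N$ lies in $P(N)$. Likewise $\{f(j)\mid f\in N\cap\hA_j\}=L(N)$ for all $j$, so $L(N)\neq1$ whenever $N\ne1$.

The subgroup $Q_N$ contains $A_0$ and $\s Q_N=A\cap N\hA_1$, so it is confining. For $N=H((t))$ it is the set of $f\in A$ with $f(i)\in H$ for all $i<0$. These are the confining subsets that define $\mathcal{B}(G)$ in \cite{Bal}.

\begin{lem}\label{lead}
If $N\le M$ are stable and $L(N)=L(M)$, then $N=M$.
\end{lem}

\begin{proof}
Given $f\in M\cap\hA_j$, choose $u\in N\cap\hA_j$ with $u(j)=f(j)$. Then $u^{-1}f\in M\cap\hA_{j+1}$. By induction $M\subset N\hA_k$ for every $k$, and $N$ is closed.
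\end{proof}

\begin{lem}\label{order}
For stable subgroups $N$ and $M$, we have $[S_{Q_M}]\preccurlyeq[S_{Q_N}]$ if and only if $N\le M$.
\end{lem}

\begin{proof}
If $N\le M$, then $Q_N\subset Q_M$. Conversely, suppose that $\s^kQ_N\subset Q_M$. The set $\s^kQ_N=A\cap N\hA_k$ is dense in the open subgroup $N\hA_k$, and $M\hA_0$ is closed. Hence $N\subset M\hA_0$. Applying powers of $\s$ gives $N\subset\bigcap_jM\hA_j=M$.
\end{proof}

\begin{lem}\label{tree}
The structure $[S_{Q_N}]$ is represented by a vertex-transitive action of $W$ on the regular tree of valence $[G:L(N)]+1$.
\end{lem}

\begin{proof}
Since $Q_N$ is a confining subgroup, $W$ is the ascending HNN extension of $Q_N$ with stable letter $t$. The Bass--Serre tree has vertex set $W/Q_N$, with $wQ_N$ adjacent to $wtQ_N$. If $wQ_N$ is at distance $n$ from $Q_N$, then $n\le|w|_{S_{Q_N}}\le2n+1$. So the tree represents $[S_{Q_N}]$. Its valence is $[Q_N:\s Q_N]+1$. As $A$ is dense,
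$$[Q_N:\s Q_N]=[N\hA_0:N\hA_1]=[\hA_0:(N\cap\hA_0)\hA_1]=[G:L(N)].\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Send $N\in\mathbb{L}_G$ to $[S_{Q_N}]$ in the first copy and to $[S'_{Q_N}]$ in the second. By Lemma \ref{order}, both maps are order embeddings for reverse inclusion, and their images lie strictly above the lineal structure $[S_A]=[S_{Q_{\hA}}]$. In particular $Q_N\ne A$. So the images are quasi-parabolic by Proposition \ref{ccmt}, and mutually incomparable by Lemma \ref{compare}(2). Lemma \ref{tree} supplies the trees.
\end{proof}

\section{Classification of the hyperbolic structures}\label{classify}

We first reduce to confining subsets. The argument is that of \cite[Proposition 4.5]{CCMT}, which is adapted to $\z_n\wrp\z$ in \cite{Bal}. We repeat it because $G$ need not be amenable here.

\begin{prop}\label{reduce}
If $G$ is a torsion group, then every non-elliptic $[X]\in\H(W)$ equals $[S_Q]$ or $[S'_Q]$ for some confining $Q$.
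\end{prop}

\begin{proof}
By (F1), $W$ has a loxodromic element. The torsion group $A$ has none.

Suppose first that $A$ is bounded with respect to $X$. The $n$th power of a loxodromic element $at^m$ lies in $At^{mn}$, so $t$ is loxodromic. Hence $|m|$ is bounded over all $at^m\in X$, and $[X]=[S_A]$.

Otherwise $A$ has a unique limit point $\xi$, which is fixed by $W$ because $A$ is normal. Let $\beta$ be the Busemann pseudocharacter and $D$ its defect. Since $\beta$ vanishes on $A$,
\begin{equation}\label{bus}
|m|\,|\beta(t)|\le|\beta(at^m)|+D\le|at^m|_X+D\qquad(a\in A,\ m\in\z).
\end{equation}
If $\beta(t)$ were $0$, then $\beta$ would be bounded, hence zero, contrary to (F2). So $t$ is loxodromic, and $\xi$ is one of its two fixed points. Replacing $X$ by $\iota(X)$ if necessary, we assume $\xi=\lim_{n\to\infty}t^{-n}$.

Let $a\in A$ with $|a|_X\le r$. Apply (F3) to the rays $(t^{-n})$ and $(at^{-n})$. For $n\ge n(r)$ there is $m$ with $|t^mat^{-n}|_X\le R_1$. As $t^mat^{-n}\in At^{m-n}$, (\ref{bus}) gives $|m-n|\le(R_1+D)/|\beta(t)|$. Hence there is a constant $R$, independent of $r$, such that
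\begin{equation}\label{contract}
|\s^na|_X\le R\quad\text{whenever }a\in A,\ |a|_X\le r,\ n\ge n(r).
\end{equation}

Let $Q=\{a\in A\mid|\s^na|_X\le R\text{ for all }n\ge0\}$. It is symmetric and $\s Q\subset Q$. By (\ref{contract}), each bounded subset of $A$ is carried into $Q$ by some power of $\s$. Applied to single elements and to $QQ$, this shows that $Q$ is confining.

The set $S_Q$ is bounded with respect to $X$. Conversely, if $at^m\in X$, then $|m|$ is uniformly bounded by (\ref{bus}), and hence so is $|a|_X$. Thus $\s^ka\in Q$ for some $k$ independent of $at^m$. So $X$ is bounded with respect to $S_Q$, and $[X]=[S_Q]$.
\end{proof}

\begin{lem}\label{heavy}
If $G$ has (BD), then every confining set $Q$ contains $A_k$ for some $k$.
\end{lem}

\begin{proof}
The sets $U_i=\{g\mid\delta_i(g)\in Q\}$ form a scale, so one of them is $G$. After shifting $Q$, we may assume that $\delta_0(G)\subset Q$.

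We claim that every $f$ supported in $\{c,2c,\dots,rc\}$ lies in $Q$. This is clear for $r=0$. For $r\geq 1$, write $f=\s^c(\delta_0(g)f')$ with $f'$ supported in $\{c,\dots,(r-1)c\}$. By induction $f\in\s^c(QQ)\subset Q$.

Splitting the support into residue classes modulo $c$ writes any element of $A_c$ as a product of $c$ non-negative shifts of such functions. Hence $A_c\subset Q^c$, and $A_{c+c^2}\subset Q$ by (\ref{power}).
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
If $G$ has (BD), then every confining set $Q$ is equivalent to $Q_N$ for some stable subgroup $N$.
\end{prop}

\begin{proof}
By Lemma \ref{heavy} we may shift $Q$ so that $A_0\subset Q$. For $n\in\z$ put $Y_n=\s^n(Q\hA_0)$. Each $Y_n$ is symmetric and is a union of cosets of $\hA_n$, hence closed. Since $\hA_0$ is normal,
$$\hA_n\subset Y_n,\qquad \s Y_n=Y_{n+1}\subset Y_n,\qquad Y_nY_n\subset Y_{n-c}.$$
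Therefore $N=\bigcap_nY_n$ is a stable subgroup, and
$$Q_N\subset A\cap Y_0=QA_0\subset QQ\subset\s^{-c}Q .$$
It remains to show that some shift of $Q$ lies in $Q_N$.

\textbf{Step 1: the leading coefficients stabilize.} Let $L_n=\{f(0)\mid f\in Y_n\cap\hA_0\}$. Then $(L_{-i})_{i\in\z}$ is a scale in $G$. So there are $m\ge0$ and $L\subset G$ with $L_n=L$ for all $n\ge m$. Shifting, we obtain
\begin{equation}\label{star}
\{f(j)\mid f\in Y_n\cap\hA_j\}=L\qquad\text{whenever }n-j\ge m .
\end{equation}

\textbf{Step 2: $L\subset L(N)$.} For finite $G$ this follows at once from compactness of $\hA_0$. In general, call $u\in\hA$ \emph{$r$-good} if $u\in Y_n\hA_r$ for all $n$. If $g\in L$, then $\delta_0(g)$ is $1$-good.

Suppose that $u$ is $r$-good, and choose $f_n\in Y_n\cap u\hA_r$ for each $n$. Fix $k\ge m+c+r$. We claim that $f_k$ is $(r+1)$-good. Let $n\ge k$. Then $f_k^{-1}f_n\in Y_{k-c}\cap\hA_r$, so its value at $r$ lies in $L$ by (\ref{star}). By (\ref{star}) again, some $h\in Y_n\cap\hA_r$ has the same value at $r$. Hence
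$$f_k\in f_nh^{-1}\hA_{r+1}\subset Y_{n-c}\hA_{r+1},$$
which proves the claim.

Starting from $u_1=\delta_0(g)$, we obtain $r$-good elements $u_r$ with $u_{r+1}\in u_r\hA_r$. Their limit $u$ lies in $\delta_0(g)\hA_1$ and is $r$-good for every $r\geq1$. In particular $u\in Y_r\hA_r=Y_r$ for every $r\geq1$. So $u\in N\cap\hA_0$ and $g\in L(N)$.

\textbf{Step 3: elimination.} Let $T=NY_{m+c}$. Then $NT=T$ and $T\subset Y_{m+c}Y_{m+c}\subset Y_m$. Suppose that $f\in T\cap\hA_j$ with $j<0$. By (\ref{star}) and Step 2, $f(j)\in L\subset L(N)$. Choose $u\in N\cap\hA_j$ with $u(j)=f(j)$. Then $u^{-1}f\in T\cap\hA_{j+1}$. Repeating this finitely many times shows that $T\subset N\hA_0$. Therefore $\s^{m+c}Q\subset A\cap T\subset Q_N$.
\end{proof}

For the converse we use confining subsets that are products over the coordinates; compare the lamplighter examples in \cite{BFZ}.

\begin{prop}\label{chain}
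If $G$ does not have (BD), then $\H_{qp}(W)\setminus\mathcal{C}(G)$ contains a chain of cardinality $2^{\aleph_0}$.
\end{prop}

\begin{proof}
For a scale $V=(V_i)$, the set $Q(V)=\{f\in A\mid f(i)\in V_i\text{ for all }i\}$ is confining. For two scales,
\begin{equation}\label{scales}
\s^kQ(V)\subset Q(V')\iff V_{i-k}\subset V'_i\text{ for all }i .
\end{equation}

We first show that if $Q(V)$ is equivalent to some $Q_N$, then $V$ is finite. Choose $k\geq0$ with $\s^kQ_N\subset Q(V)$ and $\s^kQ(V)\subset Q_N$. The first inclusion gives $V_k=G$, since $A_0\subset Q_N$. It also gives $P(N)\subset V_i$ for all $i$, because each element of $P(N)$ occurs at each position in some element of $Q_N$. Elements of $Q_N$ take values in $P(N)$ at negative positions, so the second inclusion gives $V_i\subset P(N)$ for $i<-k$. Hence $V$ is finite.

Consequently, if $V$ is not finite, then $Q(V)\ne A$ and $[S_{Q(V)}]$ is quasi-parabolic. It lies outside the first copy of $\mathbb{L}_G$ by the previous paragraph, and outside the second by Lemma \ref{compare}(2).

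By Lemma \ref{scale} there is a scale $U$ that is not finite. Let $I$ be one of the half-lines $\{i\ge0\}$, $\{i<0\}$ on which $U$ has infinitely many distinct terms. For real $\lambda\ge1$ put
$$V_i^\lambda=U_{\lfloor\lambda i\rfloor}\quad(i\in I),\qquad V^\lambda_i=U_i\quad(i\notin I).$$
The index on the right is strictly increasing in $i$. So $V^\lambda$ is a scale, and it has infinitely many distinct terms on $I$. The sets $Q(V^\lambda)$ are totally ordered by inclusion, and it remains to see that they are pairwise inequivalent.

Suppose that $Q(V^\lambda)$ and $Q(V^\mu)$ are equivalent with $\lambda<\mu$, and let $k$ satisfy (\ref{scales}) in both directions. If $I=\{i\ge0\}$, then $V^\lambda_{i+1}\subset V^\mu_{i-k}\subset V_i^\lambda$ for all large $i$. If $I=\{i<0\}$, then $V^\lambda_{i-k}\subset V^\mu_i\subset V^\lambda_{i-k-1}$ for all sufficiently negative $i$. In either case $V^\lambda$ is eventually constant along $I$, a contradiction.
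\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
If $G$ has (BD), then it is a torsion group by Lemma \ref{scale}. By Propositions \ref{reduce} and \ref{key}, every non-elliptic structure is $[S_{Q_N}]$ or $[S'_{Q_N}]$ for a stable subgroup $N$, and so belongs to $\mathcal{C}(G)$. If $G$ does not have (BD), apply Proposition \ref{chain}.
\end{proof}

\section{When all stable subgroups are standard}\label{standard}

Call a stable subgroup \emph{standard} if it is $H((t))$ for some $H\le G$. By Theorem \ref{main}(1), $\mathcal{B}(G)=\mathcal{C}(G)$ if and only if all stable subgroups are standard.

\begin{lem}\label{nec}
If $G$ fails condition (ii) or (iii) of Theorem \ref{main}, then $G((t))$ has a non-standard stable subgroup. If $G$ fails (ii), then $\mathbb{L}_G$ contains an antichain of cardinality $2^{\aleph_0}$.
\end{lem}

\begin{proof}
Let $D=H/K$ be a section of $G$. Taking preimages under the continuous surjection $H((t))\to D((t))$ embeds the poset of stable subgroups of $D((t))$ into that of $G((t))$. Non-standard subgroups have non-standard preimages. So it suffices to work in $D((t))$.

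If $D=\z_p\times\z_p$, then $D((t))$ is a plane over the field $\mathbb{F}_p((t))$. Its lines form an antichain of $2^{\aleph_0}$ proper stable subgroups, and only finitely many of them are standard.

If $D\ne1$ has a surjective locally nilpotent endomorphism $\theta$, let
$$M=\{f\in D((t))\mid f(i-1)=\theta(f(i))\text{ for all }i\}.$$
This is a stable subgroup, and the two properties of $\theta$ give $P(M)=D$. But $\delta_0(d)\notin M$ for $d\ne e$, so $M$ is not standard.
\end{proof}

The following lemma replaces compactness when $G$ is infinite.

\begin{lem}\label{lincpt}
Let $G$ satisfy the minimal condition on subgroups. If $Z_0\supset Z_1\supset\cdots$ are cosets of closed subgroups of $\hA$, all contained in some $\hA_k$, then $\bigcap_rZ_r\neq\emptyset$.
\end{lem}

\begin{proof}
The minimal condition is preserved by extensions, so it holds in $\hA_k/\hA_j\cong G^{j-k}$ for $j>k$. The images of the $Z_r$ in this group therefore stabilize, at a coset $E_j$ say, and $E_{j+1}$ maps onto $E_j$. A compatible sequence of elements of the $E_j$ defines $f\in\hA_k$ with $f\in Z_r\hA_j$ for all $r$ and $j$. Since $Z_r$ is closed, $f\in Z_r$.
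\end{proof}

\begin{prop}\label{single}
Suppose that $G$ satisfies the minimal condition on subgroups, as well as (ii) and (iii). Then every non-trivial stable subgroup $N$ contains $\delta_0(g)$ for some $g\ne e$.
\end{prop}

\begin{proof}
Write $P=P(N)$. Passing to a smaller stable subgroup, we may assume by the minimal condition that
\begin{equation}\label{min}
P(N')=P\quad\text{for every non-trivial stable subgroup }N'\le N .
\end{equation}
Evaluation at $0$ is locally constant, so taking the closure of a subgroup does not change its set of values at $0$.

Choose normal subgroups $1=R_0<R_1<\cdots$ of $P$ such that $R_{n+1}/R_n$ is a minimal normal subgroup of $P/R_n$, continuing as long as $R_n\ne P$.

\textbf{Step 1: all the factors $R_{n+1}/R_n$ are abelian.} Suppose that $E=R_{n+1}/R_n$ is not abelian. Then $E$ is perfect. Let $C$ be the centralizer of $E$ in $P$, a proper normal subgroup containing $R_n$. Put $\overline{P}=P/C$ and $S=R_{n+1}C/C$. Then $S=[S,S]\ne1$. A normal subgroup of $P/R_n$ that does not contain $E$ meets it trivially, and so centralizes it. Hence every non-trivial normal subgroup of $\overline P$ contains $S$.

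Let $\pi_i\colon N\to\overline{P}$ be the surjection $f\mapsto f(i)C$, and let $K_i$ be its kernel. By (\ref{min}),
\begin{equation}\label{inj}
\bigcap_{i\in\z}K_i=N\cap C((t))=1 .
\end{equation}

We claim that $\pi_0(K_j)\ne1$ for all $j>0$. Otherwise $\pi_0=\theta\pi_j$ for a surjective endomorphism $\theta$ of $\overline{P}$. By stability, $\pi_{i-j}=\theta\pi_i$ for all $i$. So for each $f\in N$ the element $\theta^l\pi_0(f)=\pi_{-lj}(f)$ is trivial for large $l$. Thus $\theta$ is locally nilpotent, contrary to (iii). This proves the claim, and it follows that $\pi_0(K_j)\supset S$.

Shifting a non-trivial element of $N$ and using (\ref{inj}), we find $f_0\in\bigcap_{i<0}K_i$ with $\pi_0(f_0)\ne1$. Choose $k$ with $f_0\in\hA_k$, and define closed normal subgroups of $N$ by
$$X_0=\hA_k\cap\bigcap_{i<0}K_i,\qquad X_r=X_{r-1}\cap K_r\quad(r\ge1).$$
Then $\pi_0(X_0)$ is a non-trivial normal subgroup of $\overline P$, so it contains $S$. Since $X_r\supset[X_{r-1},K_r]$, induction gives $\pi_0(X_r)\supset[S,S]=S$ for every $r$.

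Fix $s\in S\setminus\{1\}$ and apply Lemma \ref{lincpt} to the cosets $Z_r=X_r\cap\pi_0^{-1}(s)$. We obtain $f\in N$ with $\pi_0(f)=s$ and $\pi_i(f)=1$ for all $i\ne0$. By (\ref{inj}), the shifts of $f$ commute with one another. The closed subgroup that they generate is non-trivial, stable and abelian. By (\ref{min}), $P$ is abelian, a contradiction.

\textbf{Step 2: $P$ is finite and solvable.} The minimal condition makes $P$ a torsion group. So each factor $R_{n+1}/R_n$ is elementary abelian, and it is finite by the minimal condition. Suppose that the sequence $(R_n)$ is infinite, and let $R$ be its union. The centralizers of the $R_n$ in $R$ have finite index and form a descending chain, which must stabilize. Hence the center of $R$ has finite index and is infinite.

An infinite abelian group with the minimal condition contains a Pr\"ufer $p$-group for some $p$ \cite[4.2.11]{Rob}. On that group $x\mapsto x^p$ is surjective and locally nilpotent, contrary to (iii). So $P=R_n$ for some $n$.

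\textbf{Step 3: conclusion.} The closure of $[N,N]$ is stable, and its group of values is $[P,P]\ne P$. By (\ref{min}) it is trivial, so $N$ and $P$ are abelian. Let $p$ be a prime dividing $|P|$. The closure of $\{f^p\mid f\in N\}$ is stable, and its group of values is again a proper subgroup of $P$. So it is trivial, and $P$ is an elementary abelian $p$-group. By (ii), $|P|=p$. Since $L(N)\ne1$, we have $L(N)=P$, and Lemma \ref{lead} gives $N=P((t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
If $\mathcal{B}(G)=\H(W)$, then both are equal to $\mathcal{C}(G)$. So (i) holds by part (2), and (ii) and (iii) hold by Lemma \ref{nec}.

Conversely, assume (i)--(iii). Then $\mathcal{C}(G)=\H(W)$ by part (2), and $G$ satisfies the minimal condition by Lemma \ref{scale}. Let $N$ be stable, and put $P=P(N)$ and $K=\{g\mid\delta_0(g)\in N\}$. Conjugating by elements of $N$ shows that $K$ is normal in $P$. Since $N$ is closed and shift-invariant, $K((t))\le N$.

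The image of $N$ in $(P/K)((t))=P((t))/K((t))$ is therefore stable. By the definition of $K$, it contains no $\delta_0(x)$ with $x\ne1$. The section $P/K$ inherits the hypotheses of Proposition \ref{single}, so this image is trivial. Hence $N=K((t))$ is standard, and $\mathcal{B}(G)=\mathcal{C}(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tri}]
A finite group satisfies (i). It also satisfies (iii), because surjective endomorphisms of finite groups are injective. A finite $p$-group is non-cyclic exactly when it has a quotient $\z_p\times\z_p$. So a finite group satisfies (ii) exactly when its Sylow subgroups are cyclic. This proves (a), and Lemma \ref{nec} gives the antichain in (b).

By Lemma \ref{lead}, $N\mapsto L(N)$ is a strictly increasing map $\mathbb{L}_G\to\mathbb{S}_G$. Since $\mathbb{S}_G$ also embeds in $\mathbb{L}_G$, their longest chains have equal length. With Theorem \ref{main}(2), this completes (b). Part (c) follows from Lemma \ref{scale} and Proposition \ref{chain}.
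\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
An uncountable group has uncountably many cyclic subgroups, so in that case $\mathcal{B}(G)$ is already uncountable. For countable $G$, all the assertions follow from Corollary \ref{tri}.

It remains to show that an infinite group $G$ satisfying (i)--(iii) is not locally graded. By the minimal condition, $G$ has an infinite subgroup $H$ whose proper subgroups are all finite. Suppose that $H$ is not finitely generated. Then $H$ is locally finite, and every infinite locally finite group has an infinite abelian subgroup \cite{HK}. As in Step 2 above, this contradicts (iii). So $H$ is finitely generated, and it has no proper subgroup of finite index.
\end{proof}

\begin{ex}
The symmetric group $S_3$ has cyclic Sylow subgroups and five proper subgroups. So $S_3\wrp\z$ has exactly ten quasi-parabolic structures. The quaternion group $Q_8$ also has five proper subgroups, all of them cyclic, but $Q_8\wrp\z$ has $2^{\aleph_0}$ quasi-parabolic structures.
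\end{ex}

\begin{ex}
Let $G=\z_p^d$. The stable subgroups of $G((t))=\mathbb{F}_p((t))^d$ are exactly its linear subspaces. So $\H_{qp}(\GwrZ)$ consists of two incomparable copies of the poset of proper subspaces of $\mathbb{F}_p((t))^d$, under reverse inclusion.

For $G=\z_2\times\z_2$, each copy consists of an action on the $5$-valent tree, which dominates an antichain of actions on the $3$-valent tree. This antichain is indexed by the projective line over $\mathbb{F}_2((t))$. Three of its points come from subgroups of $G$, and the additional structure found in \cite{Bal} is the point $[t:1]$.
\end{ex}

\end{document}
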